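\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zb}{\underline z}

\begin{document}
\title[Loss of completeness with positive Ricci curvature]{Ricci flows of positive Ricci curvature which instantly lose completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 11$ we construct a Ricci flow on $S^n$ with positive Ricci curvature whose initial value is a complete noncompact manifold of bounded curvature, positive Ricci curvature, and infinite volume. So positivity of the Ricci curvature, even at all times, does not keep a Ricci flow complete. The flows are doubly warped products of a circle and a sphere, and we show that eleven is the smallest dimension in which such a flow exists with this symmetry.
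\end{abstract}
\maketitle

\section{Introduction}
A common way to start the Ricci flow
\[
\partial_t g(t)=-2\Rc[g(t)]
\]
from a complete noncompact manifold $(M,g_0)$ is to approximate $g_0$ by metrics on closed manifolds, flow those, and take a limit. The limit is a Ricci flow on $M$, but it need not be complete for $t>0$. In this paper we ask whether nonnegative Ricci curvature rules out the loss of completeness.

The question comes from the existence theory under lower curvature bounds. Cabezas-Rivas and Wilking \cite{CW} used closed approximations for metrics of nonnegative complex sectional curvature, and proved that the limit is complete. Lai \cite{Lai} showed that every complete three-manifold with $\Rc\ge0$ is the initial value of a smooth flow with $\Rc\geq 0$. She left open whether this flow is complete, which would prove a conjecture of Topping. Chau and Martens \cite{CM} proved completeness under an extra assumption on volumes. One reason to hope for a positive answer in general is that a complete noncompact manifold with $\Rc\ge0$ has infinite volume, so to close up its end the flow would have to remove infinite volume in no time.

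We show that in high dimensions the flow can do exactly this, even when the initial curvature is bounded.

\subsection{Model cusps}
Let $n=q+2$ and regard $S^n$ as the unit sphere of $\R^2\times\R^{q+1}$. A metric invariant under $O(2)\times O(q+1)$ is a doubly warped product
\begin{equation}\label{form}
g=ds^2+h^2d\theta^2+f^2g_{S^q},\qquad \theta\in\R/2\pi\mathbb Z .
\end{equation}
We call the orbit $\{0\}\times S^q$, where $h$ vanishes, the \emph{tip}. Its complement is $M=S^1\times\R^{q+1}$.

\begin{definition}
Let $\alpha>1$ satisfy $\alpha(\alpha+1)\le q/4$. The \emph{model cusp} with exponent $\alpha$ is the metric $g_0=dr^2+h_0^2d\theta^2+f_0^2g_{S^q}$ on $M$, where
\[
h_0(r)=(1+r^2)^{-\alpha/2},\qquad f_0(r)=r(1+r^2)^{-1/4},\qquad r\in[0,\infty).
\]
\end{definition}
Such an $\alpha$ exists exactly when $q\ge9$, that is, when $n\ge11$. A model cusp is complete, its Ricci curvature is positive, and its curvature tends to zero at infinity; see \eqref{modelcurv}. Its volume grows like $r^{q/2+1-\alpha}$. Metrics of this type are due to Nabonnand \cite{Na}, and these warping functions are the ones used by Wei \cite{Wei} and by Pan and Wei \cite{PW}.

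\begin{theorem}\label{main}
Let $n\geq 11$ and let $g_0$ be a model cusp with exponent $\alpha$. There are $T>0$, a Ricci flow $g(t)$, $t\in(0,T]$, on $S^n$ of the form \eqref{form}, and an identification of $M$ with the complement of the tip, such that:
\begin{enumerate}
\item $g(t)$ extends smoothly to $M\times[0,T]$, with $g(0)=g_0$;
\item $\Rc[g(t)]>0$ on $S^n$ for all $t\in(0,T]$;
\item $|\Rm|\le Ct^{-2\alpha/(\alpha-1)}$ and $\diam(S^n,g(t))\le Ct^{-1/(\alpha-1)}$.
\end{enumerate}
\end{theorem}

Restricting to $M$ answers the question above.

\begin{corollary}
For each $n\ge11$ there is a smooth Ricci flow on $(S^1\times\R^{n-1})\times[0,T]$, every time slice of which has bounded curvature and positive Ricci curvature, which is complete at $t=0$ and incomplete at every $t>0$.
\end{corollary}

This flow is produced by the approximation procedure described at the start. It is a limit of Ricci flows on $S^n\times[0,T]$ with $\Rc\geq0$, whose initial metrics agree with $g_0$ on larger and larger sets.

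The next theorem says that the number eleven does not come from our choice of warping functions.

\begin{theorem}\label{sharp}
Let $n\ge 3$, and let $g(t)$, $t\in(0,T]$, be a Ricci flow on $S^n$ invariant under $O(2)\times O(n-1)$. Suppose that, as $t\searrow0$, it converges in $C^\infty_{loc}(M)$ to a complete metric with $\Rc\ge0$. Then $n\ge11$.
\end{theorem}

\subsection{Overview of the proofs}
In Section \ref{sec:caps} we close off the model cusp near $r=m$, keeping $\Rc>0$. The curvature of the cap is unbounded as $m\to\infty$, and the task is to control the flows of the capped metrics independently of $m$.

Ricci flow does not preserve $\Rc\ge0$ in general in these dimensions. In Section \ref{sec:ricci} we show that it does so here, for a uniform time. The two Ricci eigenvalues in the $s$ and $\theta$ directions are both very large in the cap, but we prove that their difference stays below the eigenvalue on $S^q$. This fixes the signs of the reaction terms.

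In Section \ref{sec:tip} we bound the slope $h_s$ from below, as a function of $h$. We use one barrier shaped like the cusp and another shaped like a two-dimensional expanding soliton. Together they turn a lower bound $\epsilon$ for the slope at time $t/2$ into a lower bound of order $(\epsilon t)^\gamma$ at time $t$. The exponent $\gamma$ is smaller than one because $\alpha>1$, so under iteration the dependence on $m$ disappears.

Section \ref{sec:full} converts the slope bound into a curvature bound and takes the limit. Theorem \ref{sharp} is proved in Section \ref{sec:dim}, by playing an area estimate against the Riccati equation.

\subsection{Some related results}
Topping \cite{To12} found the first Ricci flows on closed manifolds with complete noncompact initial value. They are surfaces which start with a hyperbolic cusp, so the initial end has negative curvature and finite area. Carson \cite{Ca} constructed warped product flows in higher dimensions which instantly close an infinitely long end. In his examples the pinched factor is a sphere of dimension at least two, and the initial curvature is unbounded. We use the technique, found in Angenent, Caputo, and Knopf \cite{ACK} and in \cite{Ca}, of taking the pinched warping function as a coordinate and controlling approximating flows by barriers for its slope.

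Shi's theorem \cite{Shi} also provides a complete flow starting from a model cusp. Huang and Peng \cite{HP} recently proved short-time uniqueness among complete flows, without curvature bounds, when the initial metric has Ricci curvature and injectivity radius bounded from below. The injectivity radius of a model cusp tends to zero at infinity. This is necessary for Theorem \ref{main}: otherwise pseudolocality would bound the curvature on all of $M$ for a short time, and the flow would stay complete.

\subsection{Shape of the flow}
The following picture is heuristic and is not used in the proofs. The surface $dr^2+h_0^2d\theta^2$ has finite area, although $M$ has infinite volume. A cap on this surface consumes area at a fixed rate, so at time $t$ it should have come in from infinity to $r\approx t^{-1/(\alpha-1)}$. There the circle has radius about $t^{\alpha/(\alpha-1)}$, and we expect the cap to look like a cigar soliton of that size times $\R^q$. These are the rates in Theorem \ref{main}. The sphere factor hardly moves. Its job is to supply enough positive curvature to pay for the convexity of $h_0$, and this takes nine dimensions.

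\subsection{Sharpness and further questions}
Theorem \ref{sharp} uses the symmetry. We do not know whether Theorem \ref{main} has an analogue without it in dimensions $4\le n\le 10$. Our examples also say nothing about dimension three, which is where the completeness question was raised.

\subsection{Notation and preliminaries}
Constants $C$ and $c_i$ may depend on $q$ and $\alpha$. They do not depend on $m$ unless we say so. We set
\[
\gamma=\frac{\alpha+1}{2\alpha}\in(\tfrac12,1),\qquad P=\frac1{1-\gamma}=\frac{2\alpha}{\alpha-1}.
\]

\subsubsection{Equations}
For a metric \eqref{form} on $S^n$, $s$ is the distance from the tip, so it runs opposite to $r$. We write
\[
z=h_s,\qquad v=f_s,\qquad \omega=z/h,\qquad p=v/f .
\]
At the tip, $z=1$ and $v=0$. The curvature operator is diagonal, with eigenvalues
\[
K=-\frac{h_{ss}}h,\qquad K_1=-\frac{f_{ss}}f,\qquad K_2=-\omega p,\qquad L=\frac{1-v^2}{f^2}.
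\]
The Ricci eigenvalues in the directions of $\theta$, $s$, and $S^q$ are
\[
a=K+qK_2,\qquad b=K+qK_1,\qquad c=K_1+K_2+(q-1)L .
\]
We put $E=b-a=q(K_1-K_2)$. These curvatures are smooth functions on $S^n$, and $E=0$ at the tip.

Let $\square=\partial_t-\Delta$. Under Ricci flow,
\begin{align}
\square f^2&=-2(q-1)-4v^2,\label{ef}\\
\partial_tz&=z_{ss}+(qp-\omega)z_s-qp^2z,\label{ez}\\
\partial_tv&=v_{ss}+(\omega+(q-2)p)v_s+\big((q-1)L-\omega^2\big)v,\label{ev}\\
\square a&=2\omega^2(b-a)+2ab+2qK_2(c-b),\label{ea}\\
\square b&=2\omega^2(a-b)+2qp^2(c-b)+2ab+2qK_1(c-a),\label{eb}\\
\square K_1&=2\omega^2(K_2-K_1)+2(q-1)p^2(L-K_1)\notag\\
&\qquad+2K_1^2+2KK_2+2(q-1)K_1L .\label{eK}
\end{align}
Let $A(t)=\int h\,ds$, where the integral runs from the tip to a fixed orbit. Then
\begin{equation}\label{eA}
A'=2(z-1)+qhp+q\int hp^2\,ds,
\end{equation}
with the first two terms evaluated on that orbit. We derive these equations in Appendix \ref{app}.

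\subsubsection{Quoted results}
Besides Shi's derivative estimates \cite{Shi} and Hamilton's compactness theorem \cite{Ha}, we use two results of Perelman.

The first is pseudolocality \cite[Theorem 10.3]{Pe}; see also \cite[Appendix A]{To10}. There is an $\epsilon(n)>0$ with the following property. Suppose that in a closed Ricci flow, the initial ball $B(x,\rho)$ has $|\Rm|\le\rho^{-2}$ and at least $1-\epsilon$ times the Euclidean volume. Then $|\Rm|(x,t)\le(\epsilon\rho)^{-2}$ for $t\le(\epsilon\rho)^2$, as long as the flow exists. Where the derivatives of the initial curvature are also bounded, the local derivative estimates hold up to $t=0$ \cite[Section 14.4]{Book}.

The second is \cite[Proposition 11.4]{Pe}. A complete, nonflat ancient Ricci flow with bounded nonnegative curvature operator, which is noncollapsed at all scales, has asymptotic volume ratio zero.

\section{Capped metrics}\label{sec:caps}
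In this section we define the approximating metrics and prove the first-order estimates for their flows. For the model cusp, direct calculation gives
\begin{equation}\label{modelcurv}
K=\frac{\alpha\big(1-(\alpha+1)r^2\big)}{(1+r^2)^2},\quad
K_1=\frac{6+r^2}{4(1+r^2)^2},\quad
K_2=\frac{\alpha(2+r^2)}{2(1+r^2)^2},
\end{equation}
and $L>0$ with $L\to0$ at infinity. So $c>0$. The condition $\alpha(\alpha+1)\le q/4$ gives $b>0$. It also implies $\alpha+1<q/2$, which gives $a>0$. We have $f_0f_0'\le1$ everywhere. For $r\geq1$ we have $K<0$ and
\begin{equation}\label{slope0}
-h_0'=\frac{\alpha r}{\sqrt{1+r^2}}\,h_0^{2\gamma}\ge\tfrac12h_0^{2\gamma}.
\end{equation}

Let $\kappa_0=f_0'/h_0$, so that $r\kappa_0'/\kappa_0\to\alpha-\frac12$ at infinity. Let $\delta=1/(4\sqrt q)$. Fix $r_*\ge1$ so large that for $r\ge r_*$,
\[
f_0\ge3,\quad f_0'\le\delta/2,\quad h_0\le\tfrac12,\quad -h_0'\le\tfrac12,\quad 0\le q\,\kappa_0'/\kappa_0\le\tfrac14 .
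\]
In each capped manifold we write $\Omega=\{r\ge r_*\}$. This is a compact neighborhood of the tip which does not depend on time.

\begin{lemma}\label{caps}
For each $m\ge r_*+2$ there is a smooth metric $g^{(m)}$ on $S^n$ of the form \eqref{form}, with $\Rc>0$, which agrees with $g_0$ on $\{r\le m\}$. In $\Omega$ it satisfies
\begin{gather*}
h\le h_0,\qquad f\ge3,\qquad -\delta/2\le v\le0,\qquad \tfrac12h^{2\gamma}\le z\le1,\\
K_1\ge0,\qquad f^2|E|\le\tfrac14 .
\end{gather*}
\end{lemma}
\begin{proof}
Primes denote derivatives in $r$. Let $\epsilon>0$ be small, depending on $m$. Extend $h=h_0$ from $[0,m]$ to $[0,m+\epsilon]$ by prescribing $K=-h''/h$ to be a smooth function which lies between $-h_0''/h_0$ and $1$, and equals $1$ near $m+\epsilon$. For small $\epsilon$ we still have $-1<h'<0$. Continue $h$ as a smooth function with $h''<0$ up to its first zero $m'$, arranging that $h=\lambda^{-1}\sin(\lambda(m'-r))$ near $m'$ for some large $\lambda$.

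Since $-h''/h\ge-h_0''/h_0$, Sturm comparison gives $-h'/h\ge-h_0'/h_0$ and $h\le h_0$. By \eqref{slope0}, in $\Omega$ we then have $-h'/h\ge\frac12h_0^{2\gamma-1}\ge\frac12h^{2\gamma-1}$. This proves the claims about $h$ and $z$.

Let $\chi$ be a cutoff which decreases from $1$ on $[0,m]$ to $0$ on $[m+\epsilon,m']$. Extend $\kappa=\kappa_0$ and $f=f_0$ past $r=m$ by
\[
\kappa'/\kappa=\chi\,\kappa_0'/\kappa_0,\qquad f'=\kappa h .
\]
Then $f$ is even about $m'$, so the metric closes smoothly. In $\Omega$ we have $0\le f'\le f_0'$ and $3\le f\le f_0$. Furthermore,
\[
f^2E=-qff'\frac{\kappa'}{\kappa},\qquad
K_1=\frac{f'}f\Big(-\frac{h'}h-\frac{\kappa'}\kappa\Big)\ge\frac{f'}f\Big(-\frac{f_0''}{f_0'}\Big),\qquad
K_2\ge\frac{f'}f\Big(-\frac{h_0'}{h_0}\Big).
\]
This gives $f^2|E|\le\frac14$, $K_1\ge0$, $K_2\ge0$, and hence $c>0$. For $r\geq m+\epsilon$ we have $K>0$, so $a,b>0$. On $[m,m+\epsilon]$, each of $K$, $K_1$, $K_2$ is at least its value for $g_0$, up to an error which tends to zero with $\epsilon$. So $a,b>0$ there too.
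\end{proof}

Let $g^{(m)}(t)$, $t\in[0,T_m)$, be the maximal Ricci flow from $g^{(m)}$. It has the form \eqref{form} and positive scalar curvature. Pseudolocality and the local derivative estimates give the following.

\begin{lemma}\label{local}
For each compact $U\subset M$ there is a $t_U>0$ such that, for all large $m$, the curvature of $g^{(m)}(t)$ and each of its derivatives are bounded independently of $m$ on $U$, for $t<\min(t_U,T_m)$.
\end{lemma}

From now on $m$ is large. We will choose $T\le\frac14$ independently of $m$, decreasing it finitely many times. Until Lemma \ref{curv} is proved, we only consider times $t\le T$ with $t<T_m$.

By Lemma \ref{local}, we may assume that $g^{(m)}(t)$ is as close to $g_0$ as we like in $C^2(\{r\le r_*+1\})$. In particular, $\Rc$ and $K_1$ have a uniform positive lower bound on that set. On $\partial\Omega$ we may assume, for a constant $h_*>0$,
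\begin{equation}\label{bdry}
f\ge2,\quad -\delta\le v\le0,\quad h_*\le h\le1,\quad \tfrac14h^{2\gamma}<z\le1,\quad f^2|E|\le\tfrac12 .
\end{equation}

\begin{lemma}\label{first}
If $T$ is small, then in $\Omega$ we have
\[
f\ge1,\qquad v\le0,\qquad qv^2\le\tfrac14,\qquad 0<z\le1 .
\]
Consequently $qp^2\le\frac14$, $0\le K_2\le\omega$, and $\frac12f^{-2}\le L\le1$.
\end{lemma}
\begin{proof}
We apply the maximum principle in $\Omega$, with the boundary values \eqref{bdry}. Equation \eqref{ef} gives $f^2\ge4-2(q-1)t\ge1$. The zeroth order coefficient in \eqref{ev} is then at most $q-1$, and $v=0$ at the tip. Therefore $-2\delta\le-\delta e^{(q-1)t}\le v\le0$. Finally, the zeroth order coefficient in \eqref{ez} lies in $[-\frac14,0]$, and $z=1$ at the tip. Therefore $0<z\le1$.
\end{proof}

\section{Control of the Ricci curvature}\label{sec:ricci}
The main result of this section is the following.

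\begin{lemma}\label{ricci}
If $T$ is small, then $a\geq0$, $b\geq 0$, $K_1\ge0$, and $c\ge f^{-2}\ge|E|$ in $\Omega$. In particular $\Rc[g^{(m)}(t)]\ge0$ on $S^n$.
\end{lemma}

We first bound $E$, using only the positivity of the scalar curvature.

\subsection{The difference of the eigenvalues}
\begin{lemma}\label{Ebound}
If $T$ is small, then $f^2|E|\le1$ in $\Omega$.
\end{lemma}
\begin{proof}
Subtract \eqref{ea} from \eqref{eb}, and use $qK_1=b-K$ and $qK_2=a-K$. This gives
\[
\square E=(2c-2K-4\omega^2)E+2qp^2(c-b).
\]
By \eqref{ef}, the function $\tilde E=f^2E$ satisfies
\begin{equation}\label{Etilde}
\square\tilde E+4p\tilde E_s=\Big(2c-2K-4\omega^2-\frac{2(q-1)}{f^2}+4p^2\Big)\tilde E+2qv^2(c-b).
\end{equation}
Consider a point where $\frac12\le|\tilde E|\le1$. It is not on the tip. By Lemma \ref{first}, each of $|K_1|=|K_2+E/q|$, $K_2$, and $|c|$ is at most $C(\omega+1)$ there. The scalar curvature
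\[
2K+2q(K_1+K_2)+q(q-1)L
\]
is positive, so also $-K\le C(\omega+1)$. Substituting $b=K+qK_1$ in \eqref{Etilde}, we find
\[
\square|\tilde E|+4p|\tilde E|_s\le-2K\big(|\tilde E|\pm qv^2\big)-2\omega^2+C(\omega+1).
\]
The factor $|\tilde E|\pm qv^2$ lies in $[\frac14,\frac54]$. So the right side is at most $-2\omega^2+C(\omega+1)\le C$, for larger constants $C$. We have $|\tilde E|\le\frac12$ at $t=0$ and on $\partial\Omega$. The maximum principle gives $|\tilde E|\le\frac12+Ct$ for as long as this is at most $1$.
\end{proof}

\subsection{Proof of Lemma \ref{ricci}}
By Lemmas \ref{first} and \ref{Ebound},
\[
c=2K_2+\frac Eq+(q-1)L\ge\Big(\frac{q-1}2-\frac1q\Big)f^{-2}\ge f^{-2}\ge|E| .
\]
Let $N(t)$ be the maximum over $\Omega$ of $-a$, $-b$, $-K_1$, and $0$. Then $N(0)=0$. Suppose $N(t)>0$, and consider a point where it is attained. This point is not on $\partial\Omega$. Below, $C_m$ depends on a curvature bound for $g^{(m)}$ on a compact time interval.

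First suppose that the point is not on the tip. There are three cases.
\begin{itemize}
\item If $a=-N$, then $b\ge a$ and $c-b=c-E+N\ge0$. Since $K_2\ge0$, equation \eqref{ea} gives $\square a\ge2ab\ge-C_mN$.
\item If $b=-N$, then $a\ge b$, $c\geq b$, and $c-a=c+E+N\ge0$. Since $K_1\ge-N$, equation \eqref{eb} gives $\square b\ge-C_mN$.
\item If $K_1=-N$, then $K_2\geq K_1$, $L\ge K_1$, and $K=b+qN\ge0$. Equation \eqref{eK} gives $\square K_1\ge-C_mN$.
\end{itemize}
On the tip, $K_1=K_2\ge0$ and $a=b$ at all times. So if the point is on the tip, then $a=b=-N$ and $a+b$ has a minimum there. The terms with $\omega^2$ cancel in the sum of \eqref{ea} and \eqref{eb}, and the other terms are estimated as above. Thus $\square(a+b)\ge-C_mN$.

In all cases we obtain $N'\le C_mN$ in the sense of forward difference quotients. Hence $N\equiv0$. Outside of $\Omega$ we have already arranged that $\Rc>0$. \qed

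\section{Control near the tip}\label{sec:tip}
In this section we show that at each positive time the cap has a definite size.

\begin{lemma}\label{slope}
There is a $c_1>0$ such that $z\ge\frac18h^{2\gamma}$ in $\Omega$, and $z\ge\frac14$ at the points of $\Omega$ where $h^2\le c_1t^P$.
\end{lemma}

Since $z>0$, we can use $\xi=h^2$ as a coordinate on $\Omega$. It takes values in $[0,1]$. By \eqref{ez} and $\partial_th=z_s+qpz$, the derivative of $z$ at fixed $\xi$ is
\begin{equation}\label{zxi}
\partial_{t;\xi}z=z^2\big(z_{hh}-h^{-1}z_h\big)-qp^2z=4\xi z^2z_{\xi\xi}-qp^2z .
\end{equation}

\subsection{Barriers}
We call a continuous function $\zb(\xi,t)$ a \emph{barrier} if for $\xi>0$ it is smooth, positive, and satisfies
\begin{equation}\label{sub}
\partial_{t}\zb\le4\xi\zb^2\zb_{\xi\xi}-\zb .
\end{equation}
If $z>\zb$ at some time, and also at the tip and on $\partial\Omega$ at all later times, then $z>\zb$ from that time on. Indeed, at a first touching point we would have $z=\zb$, $z_{\xi\xi}\ge\zb_{\xi\xi}$, and $\partial_{t;\xi}z\le\partial_t\zb$. This contradicts \eqref{zxi} and \eqref{sub}, because $qp^2<1$.

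\begin{lemma}\label{cuspbar}
In $\Omega$ we have $z\ge\frac18\xi^\gamma$.
\end{lemma}
\begin{proof}
Let $\zb=\frac14e^{-2t}\xi^\gamma$. Since $\gamma>\frac12$ and $\xi\le1$, we have $\zb^2\le\xi$. Therefore
\[
4\xi\zb^2\zb_{\xi\xi}=-4\gamma(1-\gamma)\,\zb^3/\xi\ge-\zb ,
\]
so $\zb$ is a barrier. It lies below $z$ initially by Lemma \ref{caps}, on $\partial\Omega$ by \eqref{bdry}, and at the tip because it vanishes there. Finally, $e^{-2t}\geq\frac12$.
\end{proof}

The next barrier is a small modification of the expanding soliton which comes out of a two-dimensional cone of slope $\epsilon$; see \cite{GHMS} for that soliton.

\begin{lemma}\label{tipbar}
There is an $\epsilon_0\in(0,1)$, independent of $m$, with the following property. Suppose $0<\epsilon\le\epsilon_0$ and $z\ge\epsilon$ in $\Omega$ at time $t_0$. Then for $t>t_0$ we have $z\ge\frac14$ wherever $\xi\le\frac12\epsilon(t-t_0)$.
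\end{lemma}
\begin{proof}
Let $Z(y)$, $y\geq0$, solve
\[
Z'=\epsilon/Z-1,\qquad Z(0)=1 .
\]
Then $Z$ decreases to $\epsilon$, and
\[
1-y\le Z\le\epsilon+e^{-y},\qquad Z^2Z''=-\epsilon Z' .
\]
Set $B=\frac34e^{-(t-t_0)}\ge\frac12$, $y=\xi/(\epsilon(t-t_0))$, and $\zb=BZ(y)$. We calculate
\[
\partial_t\zb+\zb=\frac{By|Z'|}{t-t_0},\qquad 4\xi\zb^2\zb_{\xi\xi}=\frac{4B^3y|Z'|}{t-t_0}.
\]
Since $4B^2\ge1$, $\zb$ is a barrier for $t>t_0$.

At the tip, $\zb\le\frac34<z$. On $\partial\Omega$, $\zb\le\epsilon+e^{-h_*^2/\epsilon}$, which is less than $\frac14h_*^{2\gamma}<z$ if $\epsilon_0$ is small. It remains to compare the functions at times just after $t_0$. At these times $z>\frac34\geq\zb$ in a fixed neighborhood of the tip. Outside that neighborhood, $\zb\to\frac34\epsilon$ uniformly as $t\searrow t_0$, so $z>\zb$ there too. Hence $z>\zb$ for all $t>t_0$, and $\zb\ge\frac14$ where $y\le\frac12$.
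\end{proof}

\subsection{Proof of Lemma \ref{slope}}
The first claim is Lemma \ref{cuspbar}. For the second, let
\[
\mu(t)=\min\big(\epsilon_0,\ \min\nolimits_\Omega z(\cdot,t)\big).
\]
Lemma \ref{tipbar}, with $t_0=t/2$ and $\epsilon=\mu(t/2)$, gives
\begin{equation}\label{quarter}
z\ge\tfrac14\quad\text{where}\quad\xi\le\tfrac14t\mu(t/2).
\end{equation}
In the rest of $\Omega$, Lemma \ref{cuspbar} gives $z\ge\frac18\big(\frac14t\mu(t/2)\big)^\gamma$. Therefore
\[
\mu(t)\ge c_2\big(t\mu(t/2)\big)^\gamma .
\]
In terms of $\nu(t)=t^{-\gamma P}\mu(t)$, this says $\nu(t)\ge c_3\nu(t/2)^\gamma$.

Fix $m$ and $t$, and let $\nu_*$ be the infimum of $\nu$ on $(0,t]$. It is positive, because $z$ is continuous and positive on $\Omega\times[0,t]$. It satisfies $\nu_*\ge c_3\nu_*^\gamma$. Since $\gamma<1$, we conclude that $\nu_*\ge c_3^P$, a bound which does not involve $m$. As $1+\gamma P=P$, the lemma now follows from \eqref{quarter}. \qed

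\section{Full flows of capped metrics}\label{sec:full}
We now bound the curvature at positive times and let $m\to\infty$.

\subsection{Controlling curvature}
\begin{lemma}\label{curv}
We have $T_m>T$, and $|\Rm|\le Ct^{-P}$ for $g^{(m)}(t)$ on $S^n\times(0,T]$.
\end{lemma}
\begin{proof}
It is enough to prove the bound for $t<\min(T,T_m)$. If it fails, there are $m_i$, $x_i$, and $t_i$ such that $Q_i=|\Rm|(x_i,t_i)$ satisfies $t_i^PQ_i\to\infty$. We can assume that $(x_i,t_i)$ maximizes $t^P|\Rm|$ for the flow $g^{(m_i)}$ on $S^n\times[0,t_i]$. Note that $Q_i\ge Q_it_i\to\infty$.

Rescale parabolically by $Q_i$, moving $t_i$ to time $0$. The rescaled flows satisfy $|\Rm|\le2^P$ on $[-Q_it_i/2,0]$. So all derivatives of their curvature are bounded on compact time intervals. For large $i$ the point $x_i$ lies in $\{r>r_*+1\}$, so its rescaled distance to $\partial\Omega$ tends to infinity.

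By Lemmas \ref{first} and \ref{Ebound}, the rescaled quantities $p$, $L$, and $E$ tend to zero uniformly in $\Omega$. Now $K_1=-p_s-p^2$ has bounded $s$-derivative, and its integral over any interval of length at most one tends to zero. So $K_1\to0$, and then $K_2=K_1-E/q\to0$. Since $a\ge0$, we also have $K\ge-o(1)$. It follows that $K(x_i,0)$ has a positive lower bound. After passing to a subsequence, we are in one of two cases.

Suppose the rescaled distance from $x_i$ to the tip at time $0$ tends to infinity. Center the arclength at $x_i$. The functions $h/h(x_i)$ subconverge to a nonnegative solution of $h''=-Kh$ on all of $\R$, with $h(0)=1$, $K\ge0$, and $K(0)>0$. A nonnegative concave function on $\R$ is constant, so this is impossible.

Suppose instead that this distance is bounded, and take a base point on the tip. Since $Q_it_i^P\to\infty$, Lemma \ref{slope} gives $s/4\le h\le s$ on rescaled intervals of $s$ which exhaust $[0,\infty)$. This holds at all times in $[-Q_it_i/2,0]$. On bounded intervals of $s$, the rescaled $f$ tends to infinity and $\log f$ is nearly constant. So there is a $c_4>0$ such that, for each $\rho$ and all large $i$, the ball of radius $\rho$ about the base point has volume at least $c_4\rho^n$.

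By Hamilton's compactness theorem, a subsequence converges to a complete nonflat ancient flow with bounded nonnegative curvature operator. Its asymptotic volume ratio has a positive lower bound at all times. By Bishop--Gromov it is then noncollapsed at all scales. This contradicts \cite[Proposition 11.4]{Pe}.
\end{proof}

\subsection{Convergence}
Here we prove Theorem \ref{main}. Let $\ell_m(t)$ be the distance between the two singular orbits of $g^{(m)}(t)$. Since $ds=dh/z$ in $\Omega$, Lemma \ref{slope} gives
\begin{equation}\label{length}
\ell_m(t)\le C+\int_{\sqrt{c_1t^P}}^\infty8h^{-2\gamma}\,dh\le Ct^{-1/(\alpha-1)} .
\end{equation}
We also have $\ell_m(t)\ge\frac12$, $h\leq C$, and $f\le C+\ell_m(t)$. So the diameter satisfies a bound of the same form as \eqref{length}.

At time $T$, the warping functions solve $h_{ss}=-Kh$ and $f_{ss}=-K_1f$. The coefficients are bounded in $C^\infty$ by Lemma \ref{curv} and Shi's estimates. Pass to a subsequence such that $\ell_m(T)\to\ell$ and the warping functions converge smoothly. The limits satisfy the conditions for smoothness at the two singular orbits. They have no further zeros, by Lemmas \ref{first} and \ref{slope} in $\Omega$, and by the closeness to $g_0$ outside of $\Omega$.

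Identify each capped manifold with a fixed $S^n$, using the coordinate $s/\ell_m(T)$ at time $T$. Then $g^{(m)}(T)$ converges smoothly to a metric on $S^n$. Integrating the Ricci flow equation, with the bounds of Lemma \ref{curv}, we find that a further subsequence converges in $C^\infty_{loc}(S^n\times(0,T])$. The limit is a Ricci flow $g(t)$ which satisfies conclusion (3).

\begin{lemma}
The flow $g(t)$ satisfies conclusion (1) of Theorem \ref{main}.
\end{lemma}
\begin{proof}
By Lemmas \ref{local} and \ref{curv}, on each compact subset of $M$ the curvature of $g^{(m)}(t)$ and its derivatives are bounded uniformly in $m$ and $t\in[0,T]$. So in the original coordinate $r$, a subsequence converges in $C^\infty_{loc}(M\times[0,T])$ to a flow starting from $g_0$. The inclusions of $\{r\le m\}$ in $S^n$ are given by arclength at time $T$. They therefore converge to an equivariant open embedding $\iota:M\to S^n$ which misses the tip, and the limit flow on $M$ is $\iota^*g(t)$.

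We must show that $\iota$ misses nothing else. Let $A_m(r,t)=\int h\,ds$, taken from the tip to the orbit with coordinate $r\ge r_*$. In $\Omega$ we have $z\le1$, $p\le0$, and $qp^2\le1$. So \eqref{eA} gives $\partial_tA_m\le A_m$. Since $h\le h_0$ initially,
\[
A_m(r,T)\le e^T\int_r^\infty h_0\,dr .
\]
This passes to the limit, and the right side tends to zero as $r\to\infty$ because $\alpha>1$. The limiting function $h$ is positive away from the tip. Hence the image of the orbit $r$ approaches the tip as $r\to\infty$.
\end{proof}

\begin{lemma}
The flow $g(t)$ satisfies conclusion (2) of Theorem \ref{main}.
\end{lemma}
\begin{proof}
On $\{r\le r_*+1\}$, the uniform positive lower bound for $\Rc$ passes to the limit. In $\Omega$, the inequalities $a,b,K_1,K_2\ge0$ and $c\ge f^{-2}\ge|E|$ pass to the limit. In particular $c>0$, $c-b\ge-a$, and $c-a\ge-b$. Away from the tip, \eqref{ea} and \eqref{eb} give
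\[
\square a\ge-2(\omega^2+qK_2)a,\qquad\square b\ge-2(\omega^2+qp^2+qK_1)b .
\]
Both functions are positive near $\partial\Omega$. By the strong maximum principle, they are positive everywhere off the tip. In the equation for $a+b$ the terms with $\omega^2$ cancel, so the same argument gives $a+b>0$ on all of $\Omega$. Since $a=b$ on the tip, this finishes the proof.
\end{proof}

\section{The restriction on the dimension}\label{sec:dim}
In this section we prove Theorem \ref{sharp}. Write the limit metric on $M$ as $dr^2+h^2d\theta^2+f^2g_{S^q}$, with $r\in[0,\infty)$. The theorem follows from the next two lemmas, since $q\le8$ would give both $\int h\,dr<\infty$ and $h\ge c_5/r$ for $r\ge1$. Constants in this section may depend on the flow.

\begin{lemma}
In the setting of Theorem \ref{sharp}, $\int_1^\infty h\,dr<\infty$.
\end{lemma}
\begin{proof}
Let $A(t)=\int h\,ds$ for $g(t)$, taken from the tip to the orbit $\{r=1\}$. The boundary terms in \eqref{eA} stay bounded as $t\searrow0$, since the metric converges smoothly near that orbit. The remaining term is nonnegative. So $A'\ge-C$, and $A(t)\le A(T)+CT$ for all $t\in(0,T]$. Now let $t\searrow0$ and apply Fatou's lemma.
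\end{proof}

\begin{lemma}
If $\Rc(\partial_r,\partial_r)\ge0$ for all $r\ge1$, then $h\ge c_5\,r^{-(q+4)/12}$ there, for some $c_5>0$.
\end{lemma}
\begin{proof}
Let $x=h'/h$, $y=f'/f$, and $H=x+qy$. The hypothesis says
\[
H'+x^2+qy^2\le0 .
\]
In particular $H'\le-H^2/(q+1)$. Since $H$ is defined on a half-line, this forces $H\ge0$. Next we use $y-ry^2\le1/(4r)$ and $-rx^2\le2x+1/r$, and find
\[
(rH)'\le x-rx^2+q(y-ry^2)\le3x+\frac{q+4}{4r}.
\]
Integrating from $1$ to $r$ gives $-H(1)\le3\log\big(h(r)/h(1)\big)+\frac{q+4}4\log r$.
\end{proof}

\appendix
\section{Equations for doubly warped products}\label{app}
For a metric \eqref{form}, Ricci flow is the system
\[
\partial_th=-ah=z_s+qpz,\qquad
\partial_tf=-cf=v_s+\omega v-(q-1)\frac{1-v^2}f,\qquad
\partial_t\,ds=-b\,ds .
\]
For an invariant function $u$ we have $\Delta u=u_{ss}+(\omega+qp)u_s$, which gives \eqref{ef}. The commutator is $\partial_t\partial_s=\partial_s\partial_t+b\,\partial_s$, where
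\[
-b=z_s/h+q(p_s+p^2)=z_s/h+qv_s/f .
\]
Differentiating the equations for $h$ and $f$ in $s$ gives \eqref{ez} and \eqref{ev}. Also,
\[
\partial_t(h\,ds)=\big(2z_s+q(hp)_s+qhp^2\big)ds ,
\]
and integrating this from the tip gives \eqref{eA}.

For the curvature equations, take an adapted orthonormal frame $e_0=\partial_s$, $e_\theta$, $e_1,\dots,e_q$. Write $K_{ij}$ for the sectional curvatures and $\lambda_i$ for the Ricci eigenvalues. Since the curvature operator is diagonal in this frame, Hamilton's evolution equations read
\[
\partial_t\lambda_i=(\Delta\Rc)_{ii}+2\sum_{k\ne i}K_{ik}\lambda_k,\qquad
\partial_tK_{ij}=(\Delta\Rm)_{ijij}+2K_{ij}^2+2\sum_{k\ne i,j}K_{ik}K_{jk}.
\]
Using $\nabla_{e_\theta}e_0=\omega e_\theta$ and $\nabla_{e_k}e_0=pe_k$, we find
\begin{align*}
(\Delta\Rc)_{\theta\theta}&=\Delta a+2\omega^2(b-a),\\
(\Delta\Rc)_{00}&=\Delta b+2\omega^2(a-b)+2qp^2(c-b),\\
(\Delta\Rm)_{0101}&=\Delta K_1+2\omega^2(K_2-K_1)+2(q-1)p^2(L-K_1).
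\end{align*}
The last line gives \eqref{eK}. The reaction terms for $a$ and $b$ are $2Kb+2qK_2c$ and $2Ka+2qK_1c$. Substituting $K=a-qK_2$ in the first and $K=b-qK_1$ in the second gives \eqref{ea} and \eqref{eb}.

\end{document}
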